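\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{Example}[equation]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ssp}{\mathcal S}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathbf E}
\newcommand{\wh}{\mathbin{\widehat\otimes}}
\newcommand{\tp}[1]{{}^{t}#1}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cdet}{cdet}

\begin{document}

\title[Exceptional poles via a determinant identity]
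{Exceptional poles of Archimedean Rankin--Selberg $L$-functions
via a determinant identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jo, Nadimpalli and Yadav that
Chai's two notions of exceptional pole agree, level by level, for all
pairs of irreducible generic representations of $\GL_n(\R)$. Their
analysis of induced representations and Gamma factors is replaced by one
elementary identity, valid for every Whittaker function. The same proof
works for $\GL_n(\C)$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\pi_1$ and $\pi_2$ be irreducible generic representations of
$\GL_n(F)$, where $F$ is a local field. Roughly speaking, a pole of their
Rankin--Selberg integrals is exceptional when the leading Laurent
coefficient sees the Schwartz function only at the origin. For
non-archimedean $F$, such poles are the basis of the computation of
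$L(s,\pi_1\times\pi_2)$ by Cogdell and Piatetski-Shapiro~\cite{CPS2017}.

For $F=\R$, derivatives at the origin also enter, so an exceptional pole
has a level $m\geq0$. Chai~\cite{Chai2015} gave two definitions: type~$1$,
in terms of the integrals, and type~$2$, in terms of equivariant
functionals on $\pi_1\wh\pi_2\wh\Sym^m(\C^n)$ (see Section~\ref{s2}). He
conjectured that they are equivalent. Yadav~\cite{Yad2024} settled the
case of level $0$ at $s=0$, and Jo, Nadimpalli and
Yadav~\cite[Theorem~1.1]{JNY2026} proved the whole conjecture. Our
purpose is to give a simpler proof of their theorem.

\begin{thm}[Jo--Nadimpalli--Yadav]\label{main}
For any irreducible generic representations $\pi_1,\pi_2$ of $\GL_n(\R)$,
any integer $m\geq0$ and any $s_0\in\C$, the following are equivalent:
\begin{enumerate}
\item $s_0$ is an exceptional pole of type~$1$ with level $m$ for
$(\pi_1,\pi_2)$;
\item $s_0$ is an exceptional pole of type~$2$ with level $m$ for
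$(\pi_1,\pi_2)$.
\end{enumerate}
\end{thm}

The difficulty is to show that a point satisfying (2) is a pole at all.
In \cite[Section~3]{JNY2026} this is done by writing $\pi_1$ and $\pi_2$
as induced representations, filtering $\pi_2\wh\Sym^m(\C^n)$ and the
algebraic twists of its discrete series blocks, matching infinitesimal
characters, correcting a parity with the Speh--Vogan criterion, and
inspecting the Gamma factors case by case. The later proof of the Asai
analogue~\cite{Yad2026} follows a similar plan. We replace all of these
steps by the following identity, in which $e_ng$ is the last row of $g$
and $\alpha$ is a multi-index.

\begin{thm}\label{identity}
Fix a nontrivial additive character $\psi$ of $\R$. There are elements
$u_\alpha$, $|\alpha|=n$, of the complexified enveloping algebra of
$\mathfrak{gl}_n(\R)$ such that every smooth $\psi$-Whittaker function
$W$ on $\GL_n(\R)$ satisfies
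\[
\det(g)\,W(g)=\sum_{|\alpha|=n}(e_ng)^\alpha\,(u_\alpha W)(g).
\]
\end{thm}

It follows that a Rankin--Selberg integral at $s+2k$ is a finite sum of
integrals at $s$ whose Schwartz functions vanish to order at least $2kn$
at the origin. Now suppose that (2) holds and that $s_0$ is not a pole. By
multiplicity one, the integrals at $s_0$ depend only on the degree-$m$
Taylor term of the Schwartz function. Hence all the integrals vanish at
$s_0+2k$ for every large $k$, which is false.

We quote two results: the basic analytic theory of the
integrals~\cite{CPS2004,Jac2009}, and the multiplicity one theorem of Chen
and Sun~\cite{CS2015}. Both are used, in the same form, in
\cite{JNY2026}. We use no result of \cite{JNY2026}. That paper also
classifies the exceptional poles of pairs in general position and
recovers their $L$-function from derivatives; we do not revisit these
further results.

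Several ideas below come from earlier work. Comparing a type~$2$
functional with the Rankin--Selberg functional through the Taylor map and
the Chen--Sun theorem is the method of \cite[Section~4]{JNY2026}. There
the comparison determines the level of a pole already known to exist,
while here it also produces the pole. At level $0$,
Matringe~\cite{Mat2010} (for $p$-adic Asai integrals) and
Yadav~\cite{Yad2024} already obtain a pole by exhibiting a nonvanishing
integral whose Schwartz function is zero at the origin. Yadav takes this
integral from an analytic lemma of
Beuzart-Plessis~\cite[Lemma~3.3.3]{BP2021}; Theorem~\ref{identity} is an
algebraic substitute which handles all levels at once. The determinant in
its proof is a noncommutative form of the classical semi-invariant of the
affine group (see \cite{Rais1978}), which also appears in Baruch's proof
of Kirillov's conjecture~\cite{Bar2003}. The comparison of length with
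height in Lemma~\ref{words} goes back to Kostant~\cite{Kos1978}.

Section~\ref{s2} contains the definitions and the two quoted results. In
Section~\ref{s3}, we prove Theorem~\ref{identity} and deduce a criterion
for a pole. Section~\ref{s4} completes the proof of Theorem~\ref{main}.
In Section~\ref{s5}, we carry the argument over to $\GL_n(\C)$.

\section{Notation and Preliminaries}\label{s2}

Write $G_n=\GL_n(\R)$, let $N_n$ be its upper triangular unipotent
subgroup, and let $e_n$ be the row vector $(0,\ldots,0,1)$.
Representations are Casselman--Wallach representations, $\wh$ is the
completed projective tensor product, and $\Hom$ refers to continuous maps.

Fix a nontrivial unitary character $\psi$ of $\R$. A
\emph{$\psi$-Whittaker function} is a smooth function $W:G_n\to\C$ such
that
\[
W(vg)=\psi(v_{1,2}+\cdots+v_{n-1,n})\,W(g)\qquad(v\in N_n,\ g\in G_n).
\]
The group $G_n$ and the complexified enveloping algebra $\mathcal U$ of
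$\mathfrak{gl}_n(\R)$ act on these functions by
\[
(g\cdot W)(h)=W(hg),\qquad
(XW)(h)=\frac{d}{dt}W(h\exp tX)\Big|_{t=0}\quad(X\in\mathfrak{gl}_n(\R)).
\]
The actions are related by $g\cdot(uW)=(\Ad(g)u)(g\cdot W)$ for
$u\in\mathcal U$. Both preserve the Whittaker model $\W(\pi,\psi)$ of an
irreducible generic representation $\pi$. From now on, $\pi_1$ and $\pi_2$
are irreducible and generic, and are identified with $\W(\pi_1,\psi)$ and
$\W(\pi_2,\psi^{-1})$.

Let $\Ssp$ be the space of Schwartz functions of a row vector $x\in\R^n$,
and let $\Sym^m(\C^n)$ be the space of homogeneous polynomials of degree
$m$ in $x$. On both, $G_n$ acts by $(g\cdot\Phi)(x)=\Phi(xg)$. Put
\[
\Ssp^m=\{\Phi\in\Ssp\mid\partial^\alpha\Phi(0)=0\text{ for }|\alpha|<m\},
\qquad
J_m\Phi=\sum_{|\alpha|=m}\frac{\partial^\alpha\Phi(0)}{\alpha!}\,x^\alpha.
\]
The Taylor map $J_m:\Ssp\to\Sym^m(\C^n)$ is continuous and equivariant. It
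induces an isomorphism
\begin{equation}\label{graded}
\Ssp^m/\Ssp^{m+1}\cong\Sym^m(\C^n),
\end{equation}
whose inverse multiplies a polynomial by a cutoff function equal to $1$
near the origin.

\begin{defn}
A point $s_0\in\C$ is an \emph{exceptional pole of type~$2$ with level
$m$} for $(\pi_1,\pi_2)$ if
\[
\Hom_{G_n}\bigl(\pi_1\wh\pi_2\wh\Sym^m(\C^n),\lvert\det\rvert^{-s_0}\bigr)
\neq0.
\]
\end{defn}

For $W\in\pi_1$, $W'\in\pi_2$ and $\Phi\in\Ssp$, the Rankin--Selberg
integral and its normalization are
\[
\begin{aligned}
I(s,W,W',\Phi)&=\int_{N_n\backslash G_n}
W(g)W'(g)\Phi(e_ng)\lvert\det g\rvert^s\,dg,\\
\Lambda_s(W,W',\Phi)&=I(s,W,W',\Phi)/L(s),
\end{aligned}
\]
where $L(s)=L(s,\pi_1\times\pi_2)$. Being a finite product of Gamma
factors, $L(s)$ is meromorphic and has no zeros. We shall not need a
formula for it. Set
\[
\mathcal H_s=\Hom_{G_n}\bigl(\pi_1\wh\pi_2\wh\Ssp,
\lvert\det\rvert^{-s}\bigr).
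\]

\begin{thm}[\cite{CPS2004,Jac2009}]\label{analytic}
The integrals converge absolutely for $\operatorname{Re}(s)$ large, and
each function $s\mapsto\Lambda_s(W,W',\Phi)$ extends to an entire
function. For every $s\in\C$, the trilinear form $\Lambda_s$ is
continuous and defines a nonzero element of $\mathcal H_s$.
\end{thm}

For holomorphy and continuity, see \cite[Theorem~2.3]{Jac2009} and
\cite[Section~1]{CPS2004}. Equivariance is a change of variables. The form
is nonzero because $L(s)$ is a finite sum of Rankin--Selberg integrals
\cite[Theorem~2.7(ii)]{Jac2009}.

\begin{defn}
Suppose that some Rankin--Selberg integral has a pole at $s_0$. Let $d$ be
the largest order of such a pole, and put
\[
B_{s_0}(W,W',\Phi)=\lim_{s\to s_0}(s-s_0)^dI(s,W,W',\Phi).
\]
Then $s_0$ is an \emph{exceptional pole of type~$1$ with level $m$} for
$(\pi_1,\pi_2)$ if $B_{s_0}$ vanishes on $\Ssp^{m+1}$ but not on $\Ssp^m$.
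\end{defn}

Here a trilinear form is said to vanish on $\Ssp^j$ if it is zero on
$\pi_1\times\pi_2\times\Ssp^j$.

\begin{thm}[{\cite[Theorem~B]{CS2015}}]\label{unique}
For every $s\in\C$, we have $\dim\mathcal H_s\leq1$.
\end{thm}

Chen and Sun prove this bound for any two irreducible representations and
any character, with $G_n$ acting on functions of a column vector $y$ by
$\phi(y)\mapsto\phi(g^{-1}y)$. Twisting by the automorphism
$g\mapsto\tp{g}^{-1}$ gives the form stated here.

\section{A Determinant Identity and Poles of the $L$-Function}\label{s3}

Let $E_{ij}\in\mathfrak{gl}_n(\R)$ be the matrix units, and put
$c=\psi'(0)\neq0$. Every $\psi$-Whittaker function satisfies
\begin{equation}\label{letters}
(E_{i,i+1}W)(1)=c\,W(1),\qquad (E_{ij}W)(1)=0\quad\text{if }j-i\geq2.
\end{equation}
A \emph{word} of \emph{length} $k\geq0$ is an expression
$E_{i_1j_1}\cdots E_{i_kj_k}$, which acts through its product in
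$\mathcal U$. The \emph{height} of the letter $E_{ij}$ is $j-i$, and the
height of a word is the sum of the heights of its letters. A word is
\emph{simple} if each of its letters has height $1$.

\begin{lemma}\label{words}
Let $u$ be a word of length $k$ and height $h\geq k$, and let $W$ be a
$\psi$-Whittaker function. Then $(uW)(1)=c^kW(1)$ if $u$ is simple, and
$(uW)(1)=0$ otherwise.
\end{lemma}

\begin{proof}
For a simple word, apply \eqref{letters} $k$ times. We prove the second
assertion by induction on $k$; it is vacuous for $k=0$. If $u$ is not
simple, then $h\geq k$ forces some letter $X$ to have height at least $2$.
Move $X$ to the left using the relations
\[
[E_{ij},E_{pq}]=\delta_{jp}E_{iq}-\delta_{qi}E_{pj},
\]
which preserve height. This writes $u$ as $Xu'$ plus a linear combination
of words of length $k-1$ and height $h$. We have $(Xu'W)(1)=0$ by
\eqref{letters} applied to $u'W$. The shorter words are not simple, since
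$h>k-1$, so they contribute $0$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{identity}]
For an $n\times n$ matrix $M$ over $\mathcal U$, consider the column
determinant
\[
\cdet M=\sum_{\sigma\in S_n}\sgn(\sigma)\,
M_{\sigma(1),1}M_{\sigma(2),2}\cdots M_{\sigma(n),n}.
\]
If $A$ has entries in $\C$, the usual expansion gives
$\cdet(AM)=\det(A)\cdet M$. Let $\E$ be the matrix over $\mathcal U$ whose
$(i,j)$ entry is $E_{ij}$. For a row vector $x\in\R^n$, define
\[
D_x=\cdet\bigl(\E^{n-1}\,\tp{x},\ \ldots,\ \E\,\tp{x},\ \tp{x}\bigr)
\in\mathcal U.
\]
This is a homogeneous polynomial of degree $n$ in $x$, with coefficients
in $\mathcal U$. Put $r=n(n-1)/2$, and define the $u_\alpha$ by
$D_x=c^r\sum_{|\alpha|=n}x^\alpha u_\alpha$.

We first treat $g=1$. We have
\[
D_{e_n}=\sum_{\sigma\in S_n}\sgn(\sigma)\,
(\E^{n-1})_{\sigma(1),n}(\E^{n-2})_{\sigma(2),n}\cdots(\E^0)_{\sigma(n),n}.
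\]
The entry $(\E^k)_{i,n}$ is the sum of the words
$E_{i_0i_1}E_{i_1i_2}\cdots E_{i_{k-1}i_k}$ with $i_0=i$ and $i_k=n$.
These have length $k$ and height $n-i$. Exactly one of them is simple if
$i=n-k$, and none is simple otherwise. Thus every word in the expansion of
$D_{e_n}$ has length $r$ and height $\sum_j(n-\sigma(j))=r$. Exactly one
is simple, and it comes from $\sigma=1$. By Lemma~\ref{words}, every
$\psi$-Whittaker function satisfies
\begin{equation}\label{at-one}
(D_{e_n}W)(1)=c^r\,W(1).
\end{equation}

Now fix $g\in G_n$ and put $x=e_ng$. Since
$\Ad(g)E_{ij}=\sum_{p,q}g_{pi}E_{pq}(g^{-1})_{jq}$, applying $\Ad(g)$ to
each entry turns $\E$ into $\tp{g}\,\E\,\tp{g}^{-1}$. It therefore turns
the column $\E^k\,\tp{x}$ into $\tp{g}\,\E^k\,\tp{e_n}$, whence
\[
\Ad(g)D_x=\det(g)\,D_{e_n}.
\]
Applying \eqref{at-one} to $g\cdot W$, we obtain
\[
(D_xW)(g)=\bigl((\Ad(g)D_x)(g\cdot W)\bigr)(1)=c^r\det(g)\,W(g).
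\]
Dividing by $c^r$ gives the theorem.
\end{proof}

\begin{Example}
For $n=2$, we have $D_x=x_2^2E_{12}+x_1x_2(E_{11}-E_{22})-x_1^2E_{21}$.
When $x$ is the last row of $g$, this is the matrix
$\det(g)\,g^{-1}E_{12}\,g$, and the identity just says that the left
derivative of $W$ along $E_{12}$ is $cW$.
\end{Example}

\begin{prop}\label{pole}
If $\Lambda_{s_0}$ vanishes on $\Ssp^{m+1}$ for some $m\geq0$, then $L(s)$
has a pole at $s_0$.
\end{prop}

\begin{proof}
Choose an integer $k$ with $2kn>m$. By Theorem~\ref{analytic}, there are
$W,W',\Phi$ such that $\Lambda_{s_0+2k}(W,W',\Phi)\neq0$. Applying
Theorem~\ref{identity} $2k$ times gives functions
$W_\alpha\in\W(\pi_1,\psi)$ with
\begin{equation}\label{shift}
\lvert\det g\rvert^{2k}\,W(g)=\sum_{|\alpha|=2kn}(e_ng)^\alpha\,W_\alpha(g).
\end{equation}
Substitute this in the integral $I(s+2k,W,W',\Phi)$. For
$\operatorname{Re}(s)$ large, and hence as meromorphic functions on $\C$,
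\[
L(s+2k)\,\Lambda_{s+2k}(W,W',\Phi)
=L(s)\sum_{|\alpha|=2kn}\Lambda_s(W_\alpha,W',x^\alpha\Phi).
\]
The left side does not have a zero at $s_0$, because $L$ has no zeros. The
sum on the right is entire, and it vanishes at $s_0$ because
$x^\alpha\Phi\in\Ssp^{2kn}\subseteq\Ssp^{m+1}$. So $L(s)$ must have a pole
at $s_0$.
\end{proof}

\section{Proof of the Main Theorem}\label{s4}

By Theorem~\ref{analytic}, we have $I(s,\cdot)=L(s)\Lambda_s$ with
$\Lambda_s$ entire and $\Lambda_{s_0}\neq0$. Hence some integral has a
pole at $s_0$ exactly when $L(s)$ does. In that case the maximal order $d$
is the order of the pole of $L(s)$, and
\begin{equation}\label{leading}
B_{s_0}=a\,\Lambda_{s_0},\qquad a=\lim_{s\to s_0}(s-s_0)^dL(s)\neq0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (2), and let $\ell$ be a nonzero functional as in the definition of
type~$2$. Put
\[
T(W,W',\Phi)=\ell(W\otimes W'\otimes J_m\Phi).
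\]
Then $T\in\mathcal H_{s_0}$, and by \eqref{graded} it vanishes on
$\Ssp^{m+1}$ but not on $\Ssp^m$. By Theorems~\ref{analytic}
and~\ref{unique}, the form $\Lambda_{s_0}$ is a nonzero multiple of $T$.
Proposition~\ref{pole} now shows that $L(s)$ has a pole at $s_0$. By
\eqref{leading}, the form $B_{s_0}$ is also a nonzero multiple of $T$,
which gives (1).

Assume (1). By \eqref{leading}, we have $B_{s_0}\in\mathcal H_{s_0}$.
Restricting it to $\Ssp^m$ and passing to the quotient \eqref{graded}
gives a nonzero continuous equivariant map
$\pi_1\wh\pi_2\wh\Sym^m(\C^n)\to\lvert\det\rvert^{-s_0}$. This is (2).
\end{proof}

\section{Exceptional Poles over the Complex Field}\label{s5}

The definitions of Section~\ref{s2} make sense for $\GL_n(\C)$. One uses
the absolute value $|z|_\C=z\bar z$, filters $\Ssp(\C^n)$ by order of
vanishing in the real coordinates, and replaces $\Sym^m(\C^n)$ by the
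space of homogeneous polynomials of total degree $m$ in $x$ and $\bar x$.
The case $m=0$, $s_0=0$ of the next statement is in \cite{Yad2024}.

\begin{thm}
With these conventions, Theorem~\ref{main} holds for $\GL_n(\C)$.
\end{thm}

\begin{proof}
The references for Theorems~\ref{analytic} and~\ref{unique} cover both
archimedean fields, so only \eqref{shift} needs attention. Let
$X\in\mathfrak{gl}_n(\C)$ act on Whittaker functions by the holomorphic
derivative
\[
(XW)(g)=\frac{\partial}{\partial z}W(g\exp zX)\Big|_{z=0}.
\]
This is a complex-linear Lie algebra action, compatible with $\Ad$, which
preserves Whittaker models. It satisfies \eqref{letters} with
$c=(\partial\psi/\partial z)(0)\neq0$. The proof of
Theorem~\ref{identity} therefore applies unchanged. Applying the result to
the $\psi^{-1}$-Whittaker function $\overline W$ and conjugating, we also
write $\overline{\det g}\,W(g)$ as a sum of right derivatives of $W$
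multiplied by monomials of degree $n$ in $\overline{e_ng}$. Using each
identity $2k$ times gives \eqref{shift} for
$\lvert\det g\rvert_\C^{2k}$, with monomials of degree $4kn$ in $e_ng$ and
$\overline{e_ng}$. The proofs of Proposition~\ref{pole} and
Theorem~\ref{main} now go through as before.
\end{proof}

\end{document}
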